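\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Necessity of the constant-angle condition for the propagator of
coupled driven time-dependent oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The propagator of two coupled time-dependent oscillators is known in terms
of single oscillators when a constant rotation separates the variables. We
prove the converse for any number of oscillators, provided that the matrix
of squared frequencies is stable and is a polynomial in $t$ or in
$e^{\pm\gamma t}$. If no constant rotation diagonalizes this matrix, not
even the prefactor of the propagator can be obtained by solving a finite
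succession of single-oscillator problems. The proof determines the Lie
algebra of the differential Galois group of these systems. A transformation
mixing positions and momenta gives propagators with a time-dependent angle
and shows that neither hypothesis can be dropped.
\end{abstract}

Correcting a calculation of Lo and Wong \cite{LW}, Benamira and Guechi
\cite{BG} (BG in what follows) studied the case $N=2$ of the Hamiltonian
\begin{equation}
H(t)=\sum_{j=1}^{N}\left[\frac{p_j^2}{2m_j}+\frac12m_j\omega_j^2x_j^2
-m_jf_jx_j\right]+\sum_{j<k}\lambda_{jk}x_jx_k ,                 \label{H}
\end{equation}
where all coefficients depend on time. Define the real symmetric matrix
$W(t)$ by
\begin{equation}
W_{jj}=\omega_j^2+\frac{\dot m_j^2}{4m_j^2}-\frac{\ddot m_j}{2m_j},
\qquad W_{jk}=\frac{\lambda_{jk}}{\sqrt{m_jm_k}}\quad(j<k).      \label{W}
\end{equation}
Their formula (BG 5) expresses the propagator through two scalar Ermakov
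equations. It holds when $2W_{12}\cos2\alpha=(W_{22}-W_{11})\sin2\alpha$
with a constant $\alpha$, that is, when a fixed rotation diagonalizes $W$.

Here we show that, for a large class of systems and for every $N$, this
sufficient condition is also necessary, whatever transformation or
succession of transformations is used. For $N=2$ we then give the propagator
of a family whose angle varies, which shows where the necessity ends.

For arbitrary coefficients the propagator is a Gaussian built from the
classical solutions \cite{DMM}. This formula, like the invariants of
Ref.~\cite{Urzua} and the matrix envelope equation of Ref.~\cite{Qin}, leaves
a coupled system to be solved. Lizuain, Palmero and Muga \cite{LPM} found
when a point transformation separates two oscillators, and recent explicit
treatments \cite{recent} still use a fixed rotation. These works do not
decide whether a different reduction to single oscillators exists. That
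question belongs to differential Galois theory, which was applied to
propagators in Refs.~\cite{AS,MR}. For $N=1$ and polynomial $W$ the Galois
groups are known \cite{Kov}. In higher dimension there are general
group-theoretic criteria \cite{Singer}, algorithms that treat one equation at
a time \cite{CS}, and results for particular families of scalar operators
\cite{Katz}. To our knowledge, statements (A) and (B) below, which allow $W$
to have any size and any degree, are new already for $N=2$.

Put $y_j=\sqrt{m_j}\,x_j$ and $h_j=\sqrt{m_j}\,f_j$. Up to the time derivative
of $-\frac14\sum_j\dot m_jx_j^2$, the Lagrangian is
$\mathcal L=\frac12\dot y^T\dot y-\frac12y^TWy+h^Ty$. Let $M$ solve
\begin{equation}
\dot M=LM,\quad M(t')=I,\qquad
L=\begin{pmatrix}0&I\\-W&0\end{pmatrix},\qquad
M=\begin{pmatrix}A&B\\ \dot A&\dot B\end{pmatrix}.               \label{M}
\end{equation}
Primes and double primes denote values at $t'$ and $t''$. Let $y_0$ solve
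$\ddot y_0+Wy_0=h$ with zero data at $t'$; it follows from $M$ by
quadratures. With $z=y''-y_0''$ and $A,B$ taken at $t''$, the Gaussian formula
\cite{DMM} reads, before the first caustic,
\begin{align}
K=\frac{\prod_j(m_j''m_j')^{1/4}}{\sqrt{(2\pi i\hbar)^N\det B}}
\exp\frac{i}{\hbar}\Big\{&\tfrac12z^T\dot BB^{-1}z-y'^TB^{-1}z
+\tfrac12y'^TB^{-1}Ay' \nonumber\\
&+z^T\dot y_0''+\int_{t'}^{t''}\!\mathcal L(y_0,\dot y_0,t)\,dt
-\tfrac14\sum_j\dot m_jx_j^2\Big|_{t'}^{t''}\Big\}.              \label{K}
\end{align}

We say that a function of $t$ is \emph{solvable in order $r$} if it belongs
to the last of a finite chain $\C(t)=\F_0\subset\F_1\subset\dots\subset\F_l$
of fields of meromorphic functions on a disc. Here $\F_{i+1}$ is generated
over $\F_i$ either by all roots of a polynomial or by the entries of a
fundamental matrix of a linear differential system of size at most $r$, with
coefficients in $\F_i$. Order 2 thus allows algebraic operations,
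quadratures, exponentials, and solutions of single oscillators and of their
Ermakov equations. The mass and frequency of each oscillator may be built
from all the functions obtained before it.

We consider two classes of \emph{stable} matrices, $c>0$ being a constant:
\begin{itemize}
\item[(P)] $W$ is a polynomial in $t$, and $W\ge cI$ for all large $t$;
\item[(E)] $W$ is a polynomial in $e^{\gamma t}$ and $e^{-\gamma t}$, with
$\gamma>0$, and $W\ge cI$ for all large $|t|$.
\end{itemize}
Let $\J_W$ be the smallest real space of matrices that contains $I$ and all
$W(t)$ and is closed under anticommutators (a Jordan algebra). Our main
result is the following.

\medskip\noindent
(A) \emph{For $W$ in class {\rm(P)} or {\rm(E)}, these conditions are
equivalent:
\begin{itemize}
\item[\rm(i)] a constant rotation diagonalizes $W(t)$ for all $t$;
\item[\rm(ii)] the entries of $A$ and $B$ are solvable in order $2$;
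\item[\rm(iii)] $\det B$ is solvable in order $3$.
\end{itemize}
If $N\ge2$ and $\J_W$ contains all real symmetric matrices, then $\det B$ is
not solvable in order $2N-1$, and the $N(2N+1)$ coefficients of the quadratic
form in the first line of {\rm(\ref{K})} are algebraically independent over
$\C(t)$.}
\medskip

For $N=2$ the last sentence applies whenever the BG constraint fails, since
$I$ and two noncommuting symmetric matrices span all symmetric matrices. It
also applies to a chain in which only the first frequency is swept:
$W=W_0+\mu(t)I_1$, where $W_0$ is positive definite and tridiagonal with
nonzero couplings, $\mu$ is any polynomial tending to $+\infty$, and $I_r$
projects on the first $r$ coordinates. Indeed, the matrix
$I_rW_0(I-I_r)+(I-I_r)W_0I_r$ is a nonzero multiple of the symmetric matrix
unit in position $(r,r+1)$, whose square is $I_{r+1}-I_{r-1}$. By induction
$\J_W$ contains all $I_r$ and all these units, hence all symmetric matrices.

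We use the following standard facts \cite[Ch.~1]{PS}. The differential
automorphisms of the field generated by $M$ over $\C(t)$ act by
$M\mapsto Mg$ and form an algebraic group $G\subset Sp(2N,\C)$. The functions
fixed by $G$ are those of $\C(t)$, and $\dim G$ is the transcendence degree
of the extension. For class (E) we define $G$ over $\C(e^{\gamma t})$
instead. Let $\g$ be the Lie algebra of $G$. For a symmetric matrix $C$ put
\[
E_C=\begin{pmatrix}0&C\\0&0\end{pmatrix},\qquad
F_C=\begin{pmatrix}0&0\\C&0\end{pmatrix},\qquad
D_C=\begin{pmatrix}C&0\\0&-C\end{pmatrix},
\]
so that $L=E_I-F_W$. A \emph{static mode} is a constant eigenvector of $W$
with a constant eigenvalue. Static modes split off after a constant rotation
and only multiply $\det B$ by sines, so we may assume that there are none. We
shall deduce (A) from a second result.

\medskip\noindent
(B) \emph{If $W$ is in class {\rm(P)} or {\rm(E)} and has no static mode,
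then $\g$ is the complex Lie algebra generated by the $E_C$ and $F_C$ with
$C\in\J_W$.}
\medskip

This way of attaching a Lie algebra to a Jordan algebra is the construction
of Tits, Kantor and Koecher \cite{Koecher}. It is known that $\g$ can be read
off from the coefficients of a system when its invariant subspaces have
constant bases \cite{ACW}. We obtain the constancy we need from stability, by
an argument from boundedness similar in spirit to the theorem of the fixed
part in Hodge theory \cite{Schmid}. Steps (a)--(e) prove (B) for class (P),
and step (f) treats class (E).

(a) \emph{An adiabatic bound.} By Rellich's theorem \cite{Kato}, a real
symmetric matrix analytic in one real parameter has analytic eigenvalues and
analytic orthonormal eigenvectors. Applied to $t^{-\deg W}W$, this gives
$W=U\Omega^2U^T$ for large $t$, with $U$ orthogonal and analytic in $1/t$ and
\[
\Omega=\diag(\Omega_j),\qquad \Omega_j^2=t^{d_j}\big(c_j+O(1/t)\big),
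\qquad c_j>0 .
\]
By stability the integers $d_j$ are nonnegative. We order them so that
$d_1\ge\dots\ge d_n>0$ and $d_j=0$ for $j>n$, with $d_{N+1}=0$. Let
$\Pi_\infty=U(\infty)I_nU(\infty)^T$, and define the symplectic matrices
\begin{equation}
\Delta=\diag(\Omega^{1/2},\Omega^{-1/2}),\quad \mathsf U=\diag(U,U),\quad
T=\Delta\mathsf U^{-1},\quad \widehat M=TM .                     \label{T}
\end{equation}
We claim that $\widehat M$, and hence its inverse, is bounded as
$t\to+\infty$.

Let $\Lambda=U\Omega U^T$, and let $\Theta$ be the symmetric solution of
$\Lambda\Theta+\Theta\Lambda=-\dot\Lambda$:
\begin{equation}
(U^T\Theta U)_{jk}=-\frac{\dot\Omega_j}{2\Omega_j}\,\delta_{jk}
+(U^T\dot U)_{jk}\,\frac{\Omega_j-\Omega_k}{\Omega_j+\Omega_k}.  \label{Theta}
\end{equation}
This is a convergent series in $t^{-1/2}$ and is $O(1/t)$, so
$\dot\Theta+\Theta^2=O(t^{-2})$. For a real solution of $\ddot y+Wy=0$ put
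$\eta=\dot y-\Theta y$ and $\mathcal I=y^T\Lambda y+\eta^T\Lambda^{-1}\eta$.
Then $\dot\eta=-\Lambda^2y-\Theta\eta-(\dot\Theta+\Theta^2)y$, and the
definition of $\Theta$ gives
\begin{equation}
\dot{\mathcal I}=-2\eta^T\Lambda^{-1}(\dot\Theta+\Theta^2)y,\qquad
|\dot{\mathcal I}|\le
\big\|\Lambda^{-1/2}(\dot\Theta+\Theta^2)\Lambda^{-1/2}\big\|\,\mathcal I .
                                                                 \label{ad}
\end{equation}
Since $\Lambda^{-1}$ is bounded, the norm in (\ref{ad}) is integrable and
$\mathcal I$ is bounded. Since $\Theta$ is bounded too, so is
$y^T\Lambda y+\dot y^T\Lambda^{-1}\dot y=|T(y,\dot y)|^2$. This proves the
claim.

(b) \emph{Vectors annihilated by $E_I$.} Fix a finite-dimensional algebraic
representation of $Sp(2N,\C)$. Write $E_r,F_r,D_r$ for the
$\mathfrak{sl}_2$ triple with $C=I_r$. The $D_r$ commute; call their
eigenvalues $\sigma_r$. On a joint eigenspace $\Delta$ is a scalar
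asymptotic to a positive multiple of $t^\nu$, where
\begin{equation}
\nu=\tfrac14\sum_{r=1}^n(d_r-d_{r+1})\,\sigma_r .                \label{nu}
\end{equation}
Let $\mathsf p$ project on the joint eigenspaces with
$\sigma_1,\dots,\sigma_n\ge0$, where $\nu\ge0$. Let $\mathsf p_+$ project on
those which also have $\sigma_n>0$, where $\nu>0$. We show that, for
$E_I\Psi=0$,
\begin{equation}
\mathsf p\Psi=0\ \Rightarrow\ \Psi=0,\qquad\qquad
\mathsf p_+\Psi=0\ \Rightarrow\ F_n\Psi=0 .                      \label{hw}
\end{equation}

Let $\Psi\ne0$, and take its component with the largest value $\sigma$ of
$\sigma_n$. The operator $E_I-E_n$ commutes with the triple $E_n,F_n,D_n$,
while $E_n$ raises $\sigma_n$ by 2. Hence this component is annihilated by
$E_n$, and $\sigma\ge0$. For the same reason its part with the largest
$\sigma_{n-1}$ is annihilated by $E_{n-1}$, and so on. We reach a nonzero
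component of $\Psi$ with $\sigma_1,\dots,\sigma_{n-1}\ge0$ and
$\sigma_n=\sigma$. This proves the first implication, and shows that
$\mathsf p_+\Psi=0$ forces $\sigma=0$. In that case decompose $\Psi$ according
to the spin $j$ of the triple $E_n,F_n,D_n$. Each nonzero summand is
annihilated by $E_I$, so its component of largest $\sigma_n$ is annihilated
by $E_n$ and has $\sigma_n=2j$. Thus only $j=0$ occurs, and $F_n\Psi=0$.

(c) \emph{Lines preserved by $G$.} The \emph{top} of a nonzero vector will
mean its nonzero component with the largest eigenvalue of $D_I$. Suppose that
$G$ preserves a line $\C\Phi$ in the representation. We show that
\begin{equation}
M(t)\Phi=e^{\phi(t)}q(t),\qquad |e^{\phi(t)}|=1\ \text{ for real }t,
                                                                 \label{line}
\end{equation}
where $q$ is a polynomial whose top is independent of $t$ and is annihilated
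by $F_{\Pi_\infty}$.

The ratios of the components of $M\Phi$ are fixed by $G$, hence rational.
Therefore $M\Phi=\chi q$, with $q$ a nowhere vanishing polynomial vector and
$\chi$ a nowhere vanishing entire function. The equation
$(\dot\chi/\chi)q=Lq-\dot q$ shows that $\dot\chi/\chi$ is rational as well
as entire, so $\chi=e^\phi$ with $\phi$ a polynomial. By (a), $|M\Phi|$ lies
between two powers of $t$ for large $t$. Thus $\operatorname{Re}\phi$ is
constant on the real axis, and we normalize it to zero. It follows that
$Tq=e^{-\phi}\widehat M\Phi$ is bounded.

Let $q_*$ be the highest $D_I$-component of $q$ that is not identically
zero. In $\dot q+\dot\phi q=E_Iq-F_Wq$, the operator $E_I$ raises the
eigenvalue of $D_I$ and $F_W$ lowers it, so $E_Iq_*=0$. Now $\mathsf U$
commutes with $E_I$, and $T$ with $D_I$. Hence $\Psi=\mathsf U^{-1}q_*$
satisfies $E_I\Psi=0$, and $\Delta\Psi$ is bounded. By (\ref{nu}),
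$\mathsf p\Psi$ is bounded and $\mathsf p_+\Psi\to0$. By (\ref{hw}),
$\mathsf p$ is injective on the fixed finite-dimensional space $\ker E_I$, so
$\Psi$ is bounded. The polynomial $q_*$ is therefore a nonzero constant.
Finally $\mathsf p_+\mathsf U(\infty)^{-1}q_*=0$, and (\ref{hw}) gives
$F_{\Pi_\infty}q_*=0$.

(d) \emph{A constant element of the Galois algebra.} Put
$\g_t=M(t)\g M(t)^{-1}$, and let $\n_t$ be the span of the tops of its
elements in the adjoint representation. Choose a basis of $\g_t$ with
linearly independent tops. The top of its exterior product is then the
exterior product of a basis of $\n_t$. Applying (c) to the line
$\bigwedge^{\dim\g}\g$, we find that $\n_t=\n$ is independent of $t$ and that
$[F_{\Pi_\infty},\n]\subset\n$. The $E_C$ and the $F_C$ form the highest and
the lowest eigenspace of $\operatorname{ad}D_I$. So, for each $t$, we have
$E_C\in\n$ exactly when $C$ is the upper right block of an element of $\g_t$,
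and $F_C\in\n$ exactly when $F_C\in\g_t$.

We next show that $E_I\in\n$. By Chevalley's theorem \cite[\S5]{Borel}, $G$
is the stabilizer of a line $\C\Phi$ in some representation, and $\g$ is the
kernel of the map $X\mapsto X\Phi$ modulo $\C\Phi$ on $\spa_{2N}$. Take $q$ as
in (\ref{line}). The vector $Tq$ is bounded and is a convergent series in
$t^{-1/4}$, so its derivative tends to zero. With
$\widehat L=TLT^{-1}+\dot TT^{-1}$ we obtain
\[
\big(\widehat M^{-1}\widehat L\widehat M-\dot\phi\big)\Phi
=e^\phi\,\widehat M^{-1}\frac{d}{dt}(Tq)\longrightarrow0 .
\]
The distance from $\widehat M^{-1}\widehat L\widehat M$ to $\g$ thus tends to
zero. By (a) there is a matrix $Y(t)\to0$ with $\widehat L-Y\in T\g_tT^{-1}$,
that is,
\[
L+T^{-1}\dot T-T^{-1}YT\in\g_t .
\]
The upper right block of this matrix is
$I-U\Omega^{-1/2}Y_{12}\Omega^{-1/2}U^T$, which tends to $I$. Since $\n$ is a
fixed subspace, $E_I\in\n$. The identity
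$[F_{\Pi_\infty},[F_{\Pi_\infty},E_I]]=-2F_{\Pi_\infty}$ now gives
\begin{equation}
F_{\Pi_\infty}\in\n .                                            \label{Finf}
\end{equation}

(e) \emph{The whole algebra.} Let $\J$ be the space of real symmetric $C$
with $F_C\in\n$. By (d), $C\in\J$ as soon as $F_C$ lies in one $\g_t$, and
$F_C$ then lies in all of them. If a constant matrix $X$ lies in every
$\g_t$, differentiation of $M^{-1}XM\in\g$ gives $[L(t),X]\in\g_t$. For
$C,C'\in\J$, every $\g_t$ therefore contains
\[
[L,F_C]=D_C\qquad\text{and}\qquad[D_C,F_{C'}]=-F_{CC'+C'C}.
\]
So $\J$ is closed under anticommutators. It contains the orthogonal projector
$\Pi$ on the sum of the ranges of its elements, because $\Pi$ is a polynomial
without constant term in the sum of the squares of a basis of $\J$. With
$W_\perp=\Pi W(I-\Pi)+(I-\Pi)W\Pi$ we get
\[
[D_\Pi,L]=2E_\Pi+F_{W_\perp}+2F_{\Pi W\Pi}\in\g_t .
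\]
The three terms belong to the eigenvalues $2,-1,-2$ of
$\operatorname{ad}D_\Pi$, so each lies in $\g_t$. In particular
$W_\perp\in\J$, whence $W_\perp=\Pi W_\perp\Pi=0$. Thus $\Pi$ commutes with
$W$.

For large $t$, $\Pi$ then commutes with the spectral projector $UI_nU^T$. The
projector $(I-\Pi)UI_nU^T$ tends to $(I-\Pi)\Pi_\infty$, which is zero by
(\ref{Finf}), so it vanishes for large $t$. The polynomial $(I-\Pi)W$ is
therefore bounded, hence constant. As there is no static mode, $\Pi=I$. We
conclude that $E_I\in\g_t$ and $I,W(t)\in\J$, so that $\J_W\subset\J$. For
$C\in\J_W$ the algebra $\g=\g_{t'}$ thus contains $F_C$ and
$2E_C=[D_C,E_I]$.

Conversely, these nilpotent matrices generate the Lie algebra $\mathfrak h$
of an algebraic group \cite[\S7]{Borel}. Since $L(t)\in\mathfrak h$, the
matrix $M(t)$ stays in that group. This bounds the transcendence degree, so
$\dim\g\le\dim\mathfrak h$. Statement (B) is proved for class (P).

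(f) \emph{Class} (E). We use the same argument at both ends $t\to\pm\infty$,
with $s=e^{\gamma|t|}$ in place of $t$ in the expansions. At an end where
$n=0$, the matrix $T^{-1}$ is bounded and step (b) is not needed. Three points
change. In (a), Eq.~(\ref{Theta}) gives
$U^T\Theta U=\mp\frac\gamma4\diag(d_j)+O(1/s)$ and $\dot\Theta=O(1/s)$. Since
$d_j^2/\Omega_j=O(s^{-1/2})$, the norm in (\ref{ad}) is again integrable in
$t$. In (c), $q$ and $\dot\phi$ are Laurent polynomials in $e^{\gamma t}$, and
the bounds on $|M\Phi|$ show that $\operatorname{Re}\phi$ is linear in $t$. We
absorb $e^{\operatorname{Re}\phi}$ into $q$. Then $q_*$ is a finite sum of real
exponentials that is bounded at both ends, so it is constant. Moreover $Tq$
is bounded and is a real power of $s$ times a convergent series in
$s^{-1/4}$, so its derivative still tends to zero, as (d) requires. In (e),
$\J$ contains the projectors $\Pi_\infty$ of both ends. Hence $(I-\Pi)W$ is
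bounded at both ends and is constant. This completes the proof of (B).

We now derive (A). If (i) holds, Eq.~(\ref{M}) separates into $N$ single
oscillators, which gives (ii). Clearly (ii) implies (iii). Suppose that (i)
fails, so that the matrices of $\J_W$ do not all commute. Write
$I=\Pi_1+\dots+\Pi_k$ with nonzero mutually orthogonal projectors in $\J_W$
and $k$ maximal. For $C\in\J_W$, the matrices $\Pi_iC\Pi_j+\Pi_jC\Pi_i$ and
their spectral projectors are in $\J_W$. By maximality $\Pi_iC\Pi_i$ is a
multiple of $\Pi_i$. Hence, after renumbering, some
$u=\Pi_1C\Pi_2+\Pi_2C\Pi_1$ is nonzero. Its square is a combination of $\Pi_1$
and $\Pi_2$ that commutes with $u$, so we may normalize it to
$u^2=\Pi_1+\Pi_2$. Then $\Pi_1,\Pi_2,u$ multiply like the standard basis of
the symmetric $2\times2$ matrices. By (B), $\g$ has a subalgebra
$\mathfrak s\simeq\spa_4$ containing $E_{\Pi_1}$.

The next step follows Singer's method \cite{Singer}. Take any chain of order
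3. For class (E), adjoin $e^{\gamma t}$ to its fields and put
$\C(e^{\gamma t})$ at its beginning. Let $G_i\subset G$ be the Galois group of
(\ref{M}) over $\F_i$. By the Galois correspondence, $G_{i+1}$ is normal in
$G_i$, and $G_i/G_{i+1}$ is a quotient of the Galois group of
$\F_{i+1}/\F_i$, which is finite or contained in $GL(3,\C)$. If the simple
algebra $\mathfrak s$ had a nonzero image in the Lie algebra of such a
quotient, Levi's theorem would embed it in $\mathfrak{gl}_3$, which is
impossible. By induction $\mathfrak s$ lies in the Lie algebra of every $G_i$.
In particular $\exp E_{\Pi_1}\in G_l$. This element sends $B$ to $B+A\Pi_1$,
so $\det B\in\F_l$ would imply
\[
\det(B+A\Pi_1)=\det B .
\]
But $A=I+O((t-t')^2)$ and $B=(t-t')I+O((t-t')^3)$. At $t'$ the right side
vanishes to order $N$ and the left side to order
$N-\operatorname{rank}\Pi_1<N$. Hence (iii) fails.

If $\J_W$ contains all real symmetric matrices, (B) gives $G=Sp(2N,\C)$. The
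same argument then applies with $\mathfrak s=\spa_{2N}$, which has no
nontrivial representation of dimension below $2N$. Thus $G_l=Sp(2N,\C)$ and
$\det B\notin\F_l$ for every chain of order $2N-1$. The field $\F_l(M)$ has
transcendence degree $N(2N+1)$ over $\F_l$. It is generated by $B^{-1}$ and
the symmetric matrices $\dot BB^{-1}$ and $B^{-1}A$, because
$\dot A=\dot BB^{-1}A-(B^{-1})^T$. Their $N(2N+1)$ entries are therefore
algebraically independent, and (A) is proved. Note that (A) concerns finite
chains of differential equations. It does not exclude series or contour
integral representations of $K$.

Outside the classes (P) and (E), a reduction with a time-dependent angle is
possible. Let $N=2$. For real functions $a$, $b$ and $\rho>0$ put
\[
\Sigma=\begin{pmatrix}a&b\\b&-a\end{pmatrix},\qquad
\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
Z=\frac{\dot\rho}{\rho}\,I-\frac{\Sigma}{\rho^2}.
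\]
Since $Z$ is symmetric, the following transformation of $y$ and of its
conjugate momentum $\dot y$ is canonical:
\begin{equation}
y=\frac{\rho}{\sqrt2}\begin{pmatrix}Q_++Q_-\\P_+-P_-\end{pmatrix},\qquad
\dot y=Zy+\frac1{\sqrt2\,\rho}\begin{pmatrix}P_++P_-\\Q_--Q_+\end{pmatrix}.
                                                                 \label{CT}
\end{equation}
Decoupling by transformations that mix positions and momenta is familiar from
the work of Edwards and Teng \cite{ET}. The choice (\ref{CT}) rests on the
usual device of squaring a first-order system of Dirac type. If
\begin{equation}
W=\left(\frac{1-a^2-b^2}{\rho^4}-\frac{\ddot\rho}{\rho}\right)I
+\frac{\dot\Sigma}{\rho^2},                                      \label{fam}
\end{equation}
the new Hamiltonian is $\mathcal H_++\mathcal H_-$, with
\begin{equation}
\mathcal H_\pm=\frac{(1\mp b)P_\pm^2+(1\pm b)Q_\pm^2-2aQ_\pm P_\pm}{2\rho^2}
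-\frac{\rho}{\sqrt2}\,(h_1Q_\pm\pm h_2P_\pm).                    \label{Hpm}
\end{equation}
To verify this, note that the linear terms add up to $-h^Ty$, so it suffices
to take $h=0$. With $u_\pm=(Q_\pm,\pm P_\pm)^T/\sqrt2$, Hamilton's equations
for (\ref{Hpm}) are
\begin{equation}
\rho^2\dot u_\pm=(\pm\epsilon-\Sigma)\,u_\pm .                   \label{u}
\end{equation}
Differentiating $y=\rho(u_++u_-)$ once gives the second relation in
(\ref{CT}). Since $(\pm\epsilon-\Sigma)^2=(a^2+b^2-1)I$, differentiating again
gives $\ddot y+Wy=0$ with $W$ as in (\ref{fam}).

Let $R_\pm$ be the fundamental matrices of the two single oscillators
(\ref{u}), with $R_\pm(t')=I$. The propagator is then given by (\ref{K}) with
\begin{equation}
B=\frac{\rho\rho'}{2}\,(R_--R_+)\,\epsilon,\qquad
A=\frac{\rho}{2\rho'}\,(R_++R_-)-BZ',                            \label{AB}
\end{equation}
because these matrices solve $\ddot y+Wy=0$ with the initial data of
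(\ref{M}). Condition (\ref{fam}) is equivalent to the auxiliary equations
\begin{equation}
\dot a=\tfrac12\rho^2(W_{11}-W_{22}),\quad \dot b=\rho^2W_{12},\quad
\ddot\rho+\tfrac12(W_{11}+W_{22})\rho=\frac{1-a^2-b^2}{\rho^3}.  \label{aux}
\end{equation}
The detuning $W_{11}-W_{22}$ and the coupling $W_{12}$, and hence the angle,
may be prescribed arbitrarily, together with $\rho$. Two quadratures then give
$a$ and $b$, and the last equation fixes $W_{11}+W_{22}$. Conversely,
(\ref{aux}) has local solutions for every continuous $W$. By (A), none of them
is solvable in order 3 when $W$ is in class (P) or (E) and violates the BG
constraint.

Finally take $\rho=1$, so that (i) holds only if $(\dot a,\dot b)$ stays on a
line through the origin. In each of the following cases (i) fails, while
(\ref{AB}) gives (ii). For $(a,b)=(t,t^2)$, the matrix $W$ is polynomial but
not stable. For $(a,b)=\kappa(\cos t,\sin2t)$ and for
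$(a,b)=\kappa(1,t)/(1+t^2)$, with small $\kappa\ne0$, it is uniformly positive
and is respectively a trigonometric polynomial and a rational function. Nor
can $c>0$ be relaxed to $c=0$ in (P). For $W=vv^T$ with $v=(t,-1)^T$,
condition (i) fails and $y=(1,t)^T$ is a solution. The line spanned by
$(y,\dot y)$ and its symplectic complement put (\ref{M}) in block triangular
form over $\C(t)$, with blocks of sizes $1,2,1$, so that (ii) again holds.

\end{document}
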